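\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\epsi}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ad}{\mathscr{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title{A short proof of the superadiabatic theorem\\ for interacting fermions on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

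\begin{abstract}
We give a short, self-contained proof of the superadiabatic theorem of Monaco and Teufel for gapped lattice fermions. It covers arbitrary gapped parts of the spectrum, extensive observables and driving localized near a hyperplane, with error bounds in operator norm. The adiabatic expansion is constructed without estimates, in an explicit class of integrated commutators. Its remainder is controlled by one Gronwall inequality and is never decomposed into local terms.

The original statement lists one time derivative fewer than its proof uses. We assume this derivative and show by a counterexample that it cannot be omitted.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kato \cite{Ka} showed that a quantum system driven at a small rate $\epsi$ follows a gapped spectral subspace of its Hamiltonian. Avron, Seiler and Yaffe \cite{ASY} carried this to all orders in their study of Hall currents. For a lattice system in a box $\Lambda$ of side $M$, the errors in these theorems grow with the volume. Bachmann, De Roeck and Fraas \cite{BDF} found that this growth disappears when the state is tested against local observables.

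Monaco and Teufel \cite{MT} then proved an operator version for interacting fermions, on which they based their formulas for adiabatic currents. They construct local Hamiltonians $S$ and $K$ such that $H+\epsi K$ transports the gapped subspace exactly. Dressing this transport with $\E^{\I\epsi S}$ gives an evolution $U_{\rm sa}$ that approximates the true evolution $U$:
\begin{equation}\label{intro}
\|U^*BU-U_{\rm sa}^*BU_{\rm sa}\|\le C_B\,\epsi^m M^{\tilde d}.
\end{equation}
Here $B$ is a sum of local terms, and $\tilde d$ is the dimension of the intersection of the planes near which $B$ and $\dot H$ are concentrated.

Most of the work in \cite{BDF,MT} concerns locality. The coefficients of $S$ and $K$ are built by a recursion in normed spaces of interactions, and each step must control their time derivatives in those spaces. The remainder contains conjugations by $\E^{\I\epsi S}$, and a further lemma shows that it is again a local Hamiltonian. Yet another lemma bounds its commutator with an evolved observable. Two observations make these steps unnecessary.

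First, all coefficients are integrals of nested commutators of the operators $\E^{-\I sH}H^{(j)}\E^{\I sH}$, $j\geq1$. Matrix identities show that this class is closed under every operation in the recursion, including $\partial_t$. The recursion thus needs no estimates, and no interaction is ever differentiated except the given one. Locality is checked once, for the whole class.

Second, the remainder need not be shown to be local. We move the conjugation by $\E^{\I\epsi S}$ onto the observable, which we measure by a weighted sum of its commutators with single sites. A Gronwall inequality shows that the conjugation costs only a constant factor. With a different weight, the same inequality gives the light cone. The factor $M^{\tilde d}$ then comes from a single convolution sum.

Our hypotheses are stronger than the printed ones in one respect. In \cite{MT}, \eqref{intro} is stated for Hamiltonians with $m+d$ time derivatives, while the proof given there uses $m+d+1$ continuous derivatives. We assume the latter. Proposition~\ref{prop:counter} shows that the statement with $m+d$ derivatives is false for $d=1$ and every $m$. When all derivatives of $H$ obey the assumed bounds, the distinction disappears.

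\medskip
Let us indicate the origin of the ingredients. The ansatz and the order-by-order recursion are those of \cite{BDF,MT}. The local inverse of the Liouvillian and the decomposition of evolved operators into shells go back to \cite{HW,BMNS}; for the form of the inverse used here see also \cite{KS}. The differential inequality in Appendix~\ref{app:LR} is a version of the one of Lieb and Robinson \cite{LR}, and the fermionic conditional expectation is used as in \cite{NSY}. Sums of single-site oscillations are a classical tool for interacting particle systems \cite{Li} and quantum spin systems \cite{MZ}. Multi-time commutators are familiar from response theory \cite{BD}.

Later work has extended the adiabatic theorem to perturbations that close the gap \cite{T}, to infinite volume \cite{HT,BTW}, and to stretched-exponential errors for analytic driving \cite{BMY}. These proofs, including the streamlined one in \cite{BTW}, still carry locality bounds on the coefficients and their time derivatives through the recursion. We do not address these extensions.

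\medskip
Sections~\ref{sec:frame} and~\ref{sec:thm} contain the notation and the statements. The theorem is proved in Sections~\ref{sec:exp} and~\ref{sec:proof}, using the four elementary lemmas proved in the appendices. No result from the literature on many-body systems is assumed. Sections~\ref{sec:lead} and~\ref{sec:counter} are not needed for the proof. They contain the leading-order formulas and the counterexample.

\section{The mathematical framework}\label{sec:frame}

We use the setting of \cite{MT}. For even $M$, regard $\Lambda=\{-\frac M2+1,\dots,\frac M2\}^d$ as a torus with $\ell^1$-distance $|x-y|$. Each site carries $\nu$ fermionic modes $a_{i,x}$. Let $\A_X$ be the unital algebra generated by the $a_{i,x},a_{i,x}^*$ with $x\in X$, and let $\A_X^+$ be its even part. If $X\cap Y=\emptyset$, then $\A_X^+$ commutes with $\A_Y$. We write
\[
\ad_AO:=-\I[A,O].
\]

An \emph{interaction} $\Phi$ assigns to each $X\subset\Lambda$ a self-adjoint, particle number conserving operator $\Phi(X)\in\A_X^+$. Its \emph{Hamiltonian} is $\sum_X\Phi(X)$. Both may depend on $\Lambda$ and on $\epsi\in(0,1]$, which we suppress in the notation. The term $\Phi(\emptyset)$ is a multiple of the identity. It affects no commutator and none of the interaction norms below, so we ignore it.

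A \emph{localization vector} $L$ consists of $\ell\in\{0,1\}^d$ and a point $l\in\Lambda$ for each $\Lambda$. It describes a plane of codimension $|\ell|=\sum_j\ell_j$. With distances taken on the torus, set
\[
\dist(x,L):=\sum_j\ell_j|x_j-l_j|,\qquad d_L(x,y):=|x-y|+\dist(x,L)+\dist(y,L).
\]
The function $d_L$ obeys the triangle inequality. Let $\mathcal S$ be the set of bounded, non-increasing functions $\zeta:[0,\infty)\to(0,\infty)$ that decay faster than any power and satisfy $\zeta(r+s)\ge\zeta(r)\zeta(s)$. With $F_\zeta(r):=\zeta(r)(1+r)^{-d-1}$, define
\[
\|\Phi\|_{\zeta,p,L}:=\sup_{\epsi,\Lambda}\,\sup_{x,y\in\Lambda}\,\sum_{X\ni x,y}\frac{|X|^p\|\Phi(X)\|}{F_\zeta(d_L(x,y))}.
\]
The index $a$ stands for $\zeta(r)=\E^{-ar}$, and $L$ is omitted if $\ell=0$. The space $\mathcal L_{\zeta,p,L}$ consists of the Hamiltonians having an interaction for which this norm is finite. The space $\mathcal L_{\mathcal S,\infty,L}$ consists of those having an interaction with $\|\Phi\|_{\zeta_p,p,L}<\infty$ for all $p\in\N_0$ and suitable $\zeta_p\in\mathcal S$.

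These norms are needed for the statements, but polynomial weights are more convenient for the proofs. Fix the localization vector $L_H$ of the driving, and put
\[
\rho(X):=1+\max_{x,y\in X}d_{L_H}(x,y),\qquad
N_k(\Phi):=\sup_{\epsi,\Lambda}\,\sup_{x\in\Lambda}\sum_{X\ni x}\rho(X)^k\|\Phi(X)\|.
\]
We call a Hamiltonian \emph{localized} if it has an interaction with $N_k(\Phi)<\infty$ for all $k$. If it depends on time, we require these bounds uniformly on bounded intervals. By Lemma~\ref{lem:norms}, localized Hamiltonians belong to $\mathcal L_{\mathcal S,\infty,L_H}$. Set
\[
w(y):=(1+\dist(y,L_H))^{-d-1}.
\]
Since $|X|\le(2\rho(X))^d$ and $\rho(X)^{-d-1}\le w(y)$ for $y\in X$, we have
\begin{equation}\label{w}
\sum_{X\ni y}|X|\,\|\Phi(X)\|\le 2^dN_{2d+1}(\Phi)\,w(y).
\end{equation}

Finally, let $\Gamma_y$ be the set of the $2\nu$ Majorana operators $a_{i,y}+a_{i,y}^*$ and $\I(a_{i,y}-a_{i,y}^*)$ at $y$. For even $O$ and a weight $u:\Lambda\to(0,\infty)$, define the seminorms
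\[
\delta_y(O):=\sum_{\gamma\in\Gamma_y}\|[O,\gamma]\|,\qquad \|O\|_u:=\sum_{y\in\Lambda}u(y)\,\delta_y(O).
\]
Clearly $\delta_y(O)\le4\nu\|O\|$, and $\delta_y(O)=0$ if $O\in\A_X^+$ and $y\notin X$.

Constants $C$ may change from line to line. They never depend on $\epsi$, on $\Lambda$, on the observable, or on times in a fixed interval $[-T,T]$.

\section{Adiabatic theorems}\label{sec:thm}

Let $H(t)$, $t\in\R$, be the Hamiltonian of an interaction $\Phi_H(t)$.

\medskip
\noindent\textbf{(A1)$_N$ Regularity and localization.}
{\em Each $\Phi_H(t,X)$ is $N$ times continuously differentiable in $t$. For some $a>0$, the norms $\|\Phi_H(t)\|_{a,0}$ and $\|\Phi_H^{(k)}(t)\|_{a,0,L_H}$, $1\le k\le N$, are bounded on bounded time intervals.}

\medskip
\noindent\textbf{(A2) Gap.}
{\em There are $g>0$ and $M_0$ with the following property. For all $M\ge M_0$ and all $\epsi$ there are continuous real functions $f_\pm(t)\notin\sigma(H(t))$ such that $\sigma_*(t):=[f_-(t),f_+(t)]\cap\sigma(H(t))$ has distance at least $g$ from the rest of the spectrum.}

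\medskip
Let $P(t)$ be the spectral projection of $\sigma_*(t)$. Statements involving $P$ refer to $M\ge M_0$. Given $S(t)$ and $K(t)$, define the true and the adiabatic propagator by
\[
\I\epsi\,\partial_tU(t,s)=H(t)U(t,s),\qquad \I\epsi\,\partial_tU_{\rm a}(t,s)=\big(H(t)+\epsi K(t)\big)U_{\rm a}(t,s),
\]
with $U(s,s)=U_{\rm a}(s,s)=\mathbf 1$. The superadiabatic propagator is
\[
U_{\rm sa}(t,s):=V(t)\,U_{\rm a}(t,s)\,V(s)^*,\qquad V(t):=\E^{\I\epsi S(t)}.
\]
For a localization vector $L$ with $\ell\cdot\ell_H=0$ we abbreviate $\Vol:=M^{d-|\ell|-|\ell_H|}$.

\begin{theorem}[Superadiabatic theorem]\label{thm}
Let $m\in\N$ and $n:=m+d$, and assume {\rm(A1)}$_{n+1}$ and {\rm(A2)}. There are $S(t),K(t)\in\mathcal L_{\mathcal S,\infty,L_H}$, continuously differentiable in $t$ for each $\epsi$ and $\Lambda$, with the following properties.
\begin{itemize}
\item[\rm(i)] $U_{\rm a}(t,s)P(s)=P(t)U_{\rm a}(t,s)$ for all $t,s\in\R$.
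\item[\rm(ii)] For all $T>0$, $\zeta\in\mathcal S$ and $L$ with $\ell\cdot\ell_H=0$ there is a constant $C$ such that, for all $B\in\mathcal L_{\zeta,0,L}$,
\[
\sup_{t,s\in[-T,T]}\big\|U(s,t)BU(t,s)-U_{\rm sa}(s,t)BU_{\rm sa}(t,s)\big\|\le C\epsi^m\Vol\,\|\Phi_B\|_{\zeta,0,L}.
\]
\item[\rm(iii)] If $H^{(k)}(t')=0$ for $k=1,\dots,n$, then $S(t')=K(t')=0$.
\end{itemize}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item This contains the conclusion of \cite[Theorem~3.2]{MT}, which has the larger norm $\|\Phi_B\|_{\zeta,2,L}$ in (ii). We also do not need the bounds on the $|X|^p$-weighted norms of $\Phi_H$, or on the width of $\sigma_*$, that are assumed there.
\item In \cite{MT} only $n$ derivatives are listed. However, the last coefficient $A_n$ of $S$ constructed there contains $H^{(n)}$, and the remainder contains $\dot A_n$. So that proof uses $H^{(n+1)}$, and it uses the continuity of this derivative to obtain $S\in C^1$. Section~\ref{sec:counter} shows that no other proof can save the derivative when $d=1$. We do not know whether it can be saved when $d\ge2$.
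\end{enumerate}
\end{remarks}

The operators $S$ and $K$ come from the following proposition.

\begin{proposition}\label{prop}
Under the assumptions of Theorem~\ref{thm} there are localized Hamiltonians $A_\mu(t),K_\mu(t)$, $1\le\mu\le n$, which are $C^1$ in $t$ and vanish at every time at which $H^{(1)},\dots,H^{(\mu)}$ all vanish, such that
\[
S:=\sum_{\mu=1}^n\epsi^{\mu-1}A_\mu\quad\text{and}\quad K:=\sum_{\mu=1}^n\epsi^{\mu-1}K_\mu
\]
satisfy $\dot P=\ad_KP$ and
\begin{equation}\label{normal}
V^*HV-\I\epsi V^*\dot V=H+\epsi K+\epsi^{n+1}R,\qquad
R=R_0+\int_0^1\frac{(1-\lambda)^n}{n!}\,\E^{\lambda\epsi\ad_S}R_1\,\D\lambda,
\end{equation}
with localized $R_0(t)$ and $R_1(t)$.
\end{proposition}

The construction also gives the explicit leading orders that are used for adiabatic currents. Suppose that $\sigma_*(t)=\{E_*(t)\}$, and set $R_*:=(H-E_*)^{-1}(\mathbf 1-P)$ and $K_\parallel:=\I[\dot P,P]$. For a continuous self-adjoint $G(t)$, let $U_G$ be the propagator of $\I\partial_tU_G=GU_G$. Put
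\[
U_\parallel:=U_{K_\parallel},\qquad U_{\parallel(1)}:=U_{K_\parallel-\epsi\dot PR_*\dot P}.
\]

\begin{corollary}[Leading orders]\label{cor}
Assume {\rm(A2)} with $\sigma_*=\{E_*\}$, and $H^{(k)}(0)=0$ for $k=1,\dots,d+1$. Let $j\in\{1,2\}$ and assume {\rm(A1)}$_{d+j+1}$. Then, for $T,\zeta,L$ as in Theorem~\ref{thm}, $B\in\mathcal L_{\zeta,1,L}$ and $|t|\le T$,
\[
\big\|P(0)\big(U(0,t)BU(t,0)-B_j(t)\big)P(0)\big\|\le C\epsi^j\Vol\,\|\Phi_B\|_{\zeta,1,L},
\]
where $B_1(t):=U_\parallel(0,t)BU_\parallel(t,0)$ and
\[
B_2(t):=U_{\parallel(1)}(0,t)BU_{\parallel(1)}(t,0)+\I\epsi\,U_\parallel(0,t)\big(BR_*\dot P-\dot PR_*B\big)(t)\,U_\parallel(t,0).
\]
\end{corollary}

This is \cite[Theorem~3.1]{MT}, with the regularity needed for $m=j$ and with one sign corrected. The generator of $U_{\parallel(1)}$ is printed there with $+\epsi\dot PR_*\dot P$, because the term $P\dot A_1P$ in \eqref{K2} below is taken to be zero. This sign does not affect the current formulas of \cite{MT}.

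\section{The adiabatic expansion: Proof of Proposition~\ref{prop}}\label{sec:exp}

At fixed $t$, let $\tau_s:=\E^{s\ad_H}$, that is, $\tau_sO=\E^{-\I sH}O\E^{\I sH}$. Choose a real, even Schwartz function $\varphi$ whose Fourier transform $\hat\varphi(\xi)=\int\varphi(s)\E^{-\I s\xi}\D s$ is supported in $(-g,g)$ and has $\hat\varphi(0)=1$. Define
\[
\mathcal DO:=\int_\R\varphi(s)\,\tau_sO\,\D s,\qquad
\mathcal IO:=-\int_\R\varphi(s)\int_0^s\tau_uO\,\D u\,\D s.
\]
Both maps commute with left and right multiplication by $P$. The map $\mathcal D$ multiplies a matrix element between energies $E$ and $E'$ by $\hat\varphi(E-E')$, so it annihilates the blocks that are off-diagonal with respect to $P$. Together with $\ad_H\tau_u=\partial_u\tau_u$, this gives
\begin{equation}\label{ID}
\ad_H\mathcal I=\mathcal I\ad_H=1-\mathcal D,\qquad [\mathcal DO,P]=0.
\end{equation}
By (A2), $P(t)$ is locally a Riesz integral over a fixed contour, and hence $C^1$. Differentiating $\ad_HP=0$ gives $\ad_H\dot P=-\ad_{\dot H}P$. We apply $\mathcal I$ and use that $\dot P$ is off-diagonal, to obtain
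\begin{equation}\label{G}
\dot P=\ad_GP,\qquad G:=-\mathcal I\dot H.
\end{equation}
The gap is used nowhere else in the proof of Theorem~\ref{thm}.

We next introduce the class in which the recursion takes place. A \emph{bracket monomial} $\mathfrak m(O_1,\dots,O_p)$, $p\geq1$, is an expression formed by the operation $(A,B)\mapsto\ad_AB$ in which each argument occurs exactly once. Let $\g_j$ be the real span of the operator-valued functions of $t$
\begin{equation}\label{class}
\int_{\R^p}\mathfrak m\big(\tau_{s_1}H^{(j_1)},\dots,\tau_{s_p}H^{(j_p)}\big)\,\omega(\D s),\qquad j_1+\dots+j_p=j,\quad 1\le j_i\le n+1.
\end{equation}
Here $\omega$ is any real Borel measure, independent of $t,\epsi,\Lambda$, with $\int(1+|s|)^q\,|\omega|(\D s)<\infty$ for all $q$.

\begin{lemma}\label{lem:class}
Let $A\in\g_j$ and $A'\in\g_k$.
\begin{itemize}
\item[\rm(a)] $\ad_AA'\in\g_{j+k}$ and $\mathcal DA,\mathcal IA\in\g_j$.
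\item[\rm(b)] If $j\le n$, then $A$ is $C^1$ and $\dot A\in\g_{j+1}$. Moreover, $A$ vanishes at every time at which $H^{(1)},\dots,H^{(j)}$ all vanish.
\item[\rm(c)] $A$ is localized.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For the bracket, take the product of the measures. The maps $\mathcal D$ and $\mathcal I$ are integrals of $\tau_u$ against real measures with finite absolute moments. Since $\tau_u$ respects brackets, it acts on the integrand of \eqref{class} by shifting every $s_i$ by $u$. So $\omega$ is replaced by a convolution, whose absolute moments are again finite.

(b) Duhamel's formula gives
\[
\partial_t\big(\tau_sH^{(i)}\big)=\tau_sH^{(i+1)}+\int_0^s\ad_{\tau_u\dot H}\big(\tau_sH^{(i)}\big)\,\D u.
\]
By Leibniz' rule, $\partial_t$ therefore either raises one $j_i$ by one or inserts one new argument $\tau_u\dot H$. The new variable ranges over $|u|\le|s_i|$, so all moments stay finite. In fixed volume the differentiated integrand is continuous in $t$ and $\Or(1+|s|)$, locally uniformly in $t$. This justifies differentiating under the integral and shows that $\dot A$ is continuous. The vanishing follows from $1\le j_i\le j$.

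(c) By Lemma~\ref{lem:norms}(a), each $H^{(j_i)}$ is localized. By Lemma~\ref{lem:local}, the integrand of \eqref{class} then has an interaction that is continuous in $s$ and whose norms $N_k$ grow at most polynomially in $s$, uniformly for $|t|\le T$. Integrate this interaction against $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Write $Z:=\epsi S=\sum_{\mu=1}^n\epsi^\mu A_\mu$, with the $A_\mu$ still to be chosen. We have
\[
V^*HV=H-\int_0^1\E^{\lambda\ad_Z}\ad_HZ\,\D\lambda,\qquad V^*\dot V=\I\int_0^1\E^{\lambda\ad_Z}\dot Z\,\D\lambda.
\]
With $Y:=\epsi\dot Z-\ad_HZ$, Taylor's formula thus yields
\begin{equation}\label{taylor}
V^*HV-\I\epsi V^*\dot V-H=\int_0^1\E^{\lambda\ad_Z}Y\,\D\lambda
=\sum_{j=0}^{n-1}\frac{\ad_Z^jY}{(j+1)!}+\int_0^1\frac{(1-\lambda)^n}{n!}\E^{\lambda\ad_Z}\ad_Z^nY\,\D\lambda.
\end{equation}
Here $Y=\sum_{\mu=1}^{n+1}\epsi^\mu Y_\mu$, where $Y_\mu=\dot A_{\mu-1}-\ad_HA_\mu$ and $A_0=A_{n+1}=0$. We collect only the explicit powers of $\epsi$. For $\mu\le n$, the coefficient of $\epsi^\mu$ in the finite sum in \eqref{taylor} is $K_\mu:=Q_\mu-\ad_HA_\mu$, where
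\begin{equation}\label{Q}
Q_\mu:=\dot A_{\mu-1}+\sum_{j\ge1}\frac1{(j+1)!}\sum_{\substack{\mu_0+\dots+\mu_j=\mu\\ \mu_i\ge1}}\ad_{A_{\mu_j}}\cdots\ad_{A_{\mu_1}}Y_{\mu_0}.
\end{equation}
Note that $Q_1=0$ and that $Q_\mu$ involves only $A_1,\dots,A_{\mu-1}$. We may therefore define
\[
A_1:=-\mathcal IG,\qquad A_\mu:=\mathcal IQ_\mu\quad(2\le\mu\le n).
\]
By \eqref{ID},
\begin{equation}\label{K}
K_1=G-\mathcal DG,\qquad K_\mu=\mathcal DQ_\mu\quad(2\le\mu\le n).
\end{equation}
So $K-G$ commutes with $P$, and \eqref{G} gives $\dot P=\ad_KP$.

We have $G\in\g_1$. Induction on $\mu$, using Lemma~\ref{lem:class}(a),(b), shows that $Q_\mu$, $A_\mu$, $K_\mu$ and $Y_\mu=\dot A_{\mu-1}+K_\mu-Q_\mu$ lie in $\g_\mu$ for $\mu\le n$. Also $Y_{n+1}=\dot A_n\in\g_{n+1}$. Let $\epsi^{n+1}R_0$ be the part of the finite sum in \eqref{taylor} of order higher than $n$, and let $\epsi^{n+1}R_1:=\ad_Z^nY$. Then \eqref{normal} holds, and $R_0,R_1$ are polynomials in $\epsi$ with coefficients in $\bigcup_j\g_j$. The remaining claims follow from Lemma~\ref{lem:class}(b),(c).
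\end{proof}

\section{Proof of the adiabatic theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $S$ and $K$ from Proposition~\ref{prop}. They are $C^1$, they satisfy (iii), and they lie in $\mathcal L_{\mathcal S,\infty,L_H}$ by Lemma~\ref{lem:norms}(b). Since $\epsi\dot P=\ad_{H+\epsi K}P$, the operator $U_{\rm a}(s,t)P(t)U_{\rm a}(t,s)$ is constant in $t$. This is (i).

We turn to (ii). By \eqref{normal}, $\I\epsi\,\partial_tU_{\rm sa}=(H-\epsi^{n+1}VRV^*)U_{\rm sa}$. Put $B(r):=U(r,t)BU(t,r)$, and integrate the $r$-derivative of $U_{\rm sa}(s,r)B(r)U_{\rm sa}(r,s)$ from $s$ to $t$. This gives
\begin{equation}\label{duhamel}
\big\|U(s,t)BU(t,s)-U_{\rm sa}(s,t)BU_{\rm sa}(t,s)\big\|\le2T\epsi^n\sup_{|r|\le T}\big\|[(VRV^*)(r),B(r)]\big\|.
\end{equation}
The operator $VRV^*$ is an integral of the operators $\E^{-\lambda\epsi\ad_S}R_i$, with $i\in\{0,1\}$ and $\lambda\in[0,1]$, against a measure of mass at most $2$. For each of these and every even $O$, Lemma~\ref{lem:LR}(a) gives
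\begin{equation}\label{move}
\big\|[\E^{-\lambda\epsi\ad_S}R_i,O]\big\|=\big\|[R_i,\E^{\lambda\epsi\ad_S}O]\big\|\le C\|\E^{\lambda\epsi\ad_S}O\|_w\le C\|O\|_w.
\end{equation}
It remains to bound $\|B(r)\|_w$.

Taking $x=y$ in the definition of $\|\Phi_B\|_{\zeta,p,L}$, we find for every $z\in\Lambda$
\begin{equation}\label{count}
\sum_xw(x+z)\sum_{X\ni x}|X|^p\|\Phi_B(X)\|\le\|\Phi_B\|_{\zeta,p,L}\sum_xw(x+z)F_\zeta(2\dist(x,L))\le C\Vol\,\|\Phi_B\|_{\zeta,p,L}.
\end{equation}
Indeed, $w(x+z)$ depends only on the $|\ell_H|$ coordinates of $x$ selected by $\ell_H$, and its sum over them is bounded. The same holds for $F_\zeta(2\dist(x,L))$ and $\ell$. These two sets of coordinates are disjoint, and each of the other coordinates contributes a factor $M$.

Now apply Lemma~\ref{lem:LR}(b) to each term $\Phi_B(X)$, in the rescaled time $r/\epsi$ and with $\theta:=(1+2T)/\epsi$. Writing $y=x+z$, we get
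\begin{equation}\label{Bw}
\|B(r)\|_w\le C\sum_z\E^{-a|z|/\theta}\sum_xw(x+z)\sum_{X\ni x}\|\Phi_B(X)\|\le C\epsi^{-d}\Vol\,\|\Phi_B\|_{\zeta,0,L},
\end{equation}
by \eqref{count} and $\sum_z\E^{-a|z|/\theta}\le C\theta^d$. Since $n-d=m$, the estimates \eqref{duhamel}, \eqref{move} and \eqref{Bw} prove (ii).
\end{proof}

\section{Leading orders: Proof of Corollary~\ref{cor}}\label{sec:lead}

\begin{proof}[Proof of Corollary~\ref{cor}]
We treat $j=2$, using Theorem~\ref{thm} with $m=2$. For $j=1$, take $m=1$ and drop the terms of order $\epsi$ in the same argument. Put $b:=\Vol\|\Phi_B\|_{\zeta,1,L}$, and write $\approx$ for equality up to an error of norm $C\epsi^2b$.

Let $A$ be localized. The commutator $[\Phi_A(Y),\Phi_B(X)]$ vanishes unless $X\cap Y\ne\emptyset$, and its $w$-seminorm is at most $C|X||Y|\|\Phi_A(Y)\|\|\Phi_B(X)\|$. Hence \eqref{w} and \eqref{count} give
\[
\|B\|_w+\|\ad_AB\|_w\le Cb.
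\]
Taylor's formula and Lemma~\ref{lem:LR}(a) now yield $V^*BV\approx B+\epsi\ad_{A_1}B$. Moreover, $V(0)=\exp(\I\epsi^{d+2}A_{d+2}(0))$. By \eqref{Bw} and Lemma~\ref{lem:LR}(a), conjugation with $V(0)$ changes $U(0,t)BU(t,0)$ by at most $C\epsi^2b$. Theorem~\ref{thm} therefore gives
\[
U(0,t)BU(t,0)\approx U_{\rm a}(0,t)\big(B+\epsi\ad_{A_1(t)}B\big)U_{\rm a}(t,0).
\]

On the range of $P(0)$, the propagators $U_{\rm a}(t,0)$ and $U_K(t,0)$ differ by a phase. As in \eqref{duhamel}, Duhamel's formula and Lemma~\ref{lem:LR}(a) show that replacing $K$ by its first $i$ terms changes $U_K(0,t)OU_K(t,0)$ by at most $C\epsi^i\|O\|_w$. So we may use $K':=K_1+\epsi K_2$ for the term $B$, and $K':=K_1$ for the term $\epsi\ad_{A_1}B$. Both choices satisfy $\dot P=\ad_{K'}P$, so $U_{K'}(t,0)P(0)$ depends only on $K'P$.

It remains to compute these blocks. Since $\sigma_*$ is one point and $\varphi$ is even, $P(\mathcal DO)P=POP$ and $P(\mathcal IO)P=0$. Thus $PK_1P=PA_1P=0$. From $\dot P=\ad_{K_1}P$ and $K_1=\I[H,A_1]$ we obtain
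\[
K_1P=\I\dot PP=K_\parallel P,\qquad A_1P=R_*\dot P.
\]
It follows that $P(\ad_{A_1}B)P=\I P(BR_*\dot P-\dot PR_*B)P$. Differentiating $PA_1P=0$ gives $P\dot A_1P=-2\dot PR_*\dot P$. By \eqref{Q} and \eqref{K}, finally,
\begin{equation}\label{K2}
K_2P=P\dot A_1P+\tfrac12P(\ad_{A_1}K_1)P=-2\dot PR_*\dot P+\dot PR_*\dot P=-\dot PR_*\dot P.\qedhere
\end{equation}
\end{proof}

\section{The number of derivatives}\label{sec:counter}

A small resonant driving can create excitations along a whole chain, with phases chosen so that they later meet at one site. This gives the following example.

\begin{proposition}\label{prop:counter}
Let $d=1$, $m\in\N$ and $n=m+1$. There is a nearest-neighbour Hamiltonian, independent of $\epsi$ and satisfying {\rm(A1)}$_n$ and {\rm(A2)}, for which no $S$ and $K$ have all the properties {\rm(i)--(iii)} of Theorem~\ref{thm}. This remains true with $\|\Phi_B\|_{\zeta,2,L}$ in {\rm(ii)}.
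\end{proposition}

\begin{proof}
Take $\nu=2$ and $\ell_H=0$. With $\mathsf n_{i,x}:=a_{i,x}^*a_{i,x}$, define the even operators $\sigma_x:=a_{1,x}^*a_{2,x}$ and $q_x:=1-\mathsf n_{1,x}(1-\mathsf n_{2,x})$, and set
\[
H_0:=\sum_x\big(3q_x+\sigma_x^*\sigma_{x+1}+\sigma_{x+1}^*\sigma_x\big).
\]
Let $\Omega$ be the state in which the first mode is filled and the second is empty at every site. Then $H_0\Omega=0$. Since $\sigma_x^*\sigma_x\le q_x$, we have $H_0\ge\sum_xq_x$. So $\Omega$ is the unique ground state, with gap at least $1$.

On the span of the orthonormal vectors $\sigma_x^*\Omega$, the operator $H_0$ acts as $(h\psi)_x=3\psi_x+\psi_{x-1}+\psi_{x+1}$. Let $\psi(s):=\E^{-\I sh}e_0$, where $e_0$ is the unit vector at the origin. In terms of Bessel functions,
\[
\psi_x(s)=\E^{-3\I s}\sum_{j\equiv x\ (\mathrm{mod}\ M)}(-\I)^jJ_j(2s).
\]
We use two classical bounds. The first is $|J_j(2s)|\le C|s|^{-1/3}$, uniformly in $j$, which follows from van der Corput's lemma \cite[Chapter~VIII]{St}. The second is $|J_j(2s)|\le|s|^{|j|}/|j|!$. Applying the first for $|j|<3M$ and the second otherwise, we get $|\psi_x(s)|\le CM^{-1/3}$ for $M/2\le|s|\le M$. Each $s$-derivative obeys a bound of the same form, because $\partial_s\psi=-\I h\psi$.

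Fix a real $\chi\in C_c^\infty((0,\frac12))$ with $\int\chi=1$, and let $H:=H_0+W$ with
\[
W(t):=M^{1/6-n}\chi(t)\sum_x\Big(\psi_x\big(M(t-1)\big)\,\sigma_x^*+\text{h.c.}\Big).
\]
The $k$-th derivative of each term is $\Or(M^{k-n-1/6})$, so (A1)$_n$ holds. As the range is finite, the norms with weights $|X|^p$ required in \cite{MT} are finite too. By the Cauchy--Schwarz inequality, $\|W\|\le CM^{2/3-n}$. Hence (A2) holds for the ground state when $M$ is large.

Take $B:=\I(\sigma_0-\sigma_0^*)$, $\ell=1$ and $l=0$, so that $\Vol=1$. All derivatives of $H$ vanish at $t=0$ and $t=1$. By (i) and (iii), $U_{\rm sa}(1,0)\Omega$ is then a multiple of $\Omega$. Since $\langle\Omega,B\Omega\rangle=0$, (ii) would imply
\begin{equation}\label{false}
|\langle\Psi,B\Psi\rangle|\le C\epsi^m,\qquad\Psi:=U(1,0)\Omega.
\end{equation}

Choose $\epsi=1/M$ and expand in $W$. The first-order term of $\Psi$ is
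\[
-\I M\int_0^1\E^{-\I M(1-t)H_0}W(t)\Omega\,\D t=-\I M^{7/6-n}\sigma_0^*\Omega.
\]
The unitary $(-1)^{\sum_x\mathsf n_{2,x}}$ fixes $\Omega$, commutes with $H_0$, and anticommutes with $W$ and $B$. So only odd orders contribute to the Dyson series of $\langle\Psi,B\Psi\rangle$. The term of order $k$ is bounded by $(2\eta)^k/k!$, where $\eta:=M\int_0^1\|W\|\,\D t\le CM^{5/3-n}$. Because $n\ge2$, it follows that
\[
\langle\Psi,B\Psi\rangle=2M^{7/6-n}+\Or(M^{5-3n})=(2+o(1))\,\epsi^{m-1/6}\qquad(M\to\infty).
\]
This contradicts \eqref{false}.
\end{proof}

\appendix
\section*{Appendices}

\section{Lieb--Robinson bounds for single-site commutators}\label{app:LR}

For $Y\subset\Lambda$, let $\mathbb E_Y$ be the product of the commuting contractions $O\mapsto\frac12(O+\gamma O\gamma)$ on $\A_\Lambda^+$, taken over all $\gamma\in\Gamma_y$ with $y\notin Y$. An even Majorana monomial anticommutes with the $\gamma$ that it contains and commutes with all others. Hence $\mathbb E_Y$ deletes exactly the monomials that are not in $\A_Y$, and it is the Hilbert--Schmidt orthogonal projection onto $\A_Y^+$. In particular, $\mathbb E_Y\mathbb E_{Y'}=\mathbb E_{Y\cap Y'}$, and $\mathbb E_Y$ preserves self-adjointness. It also preserves number conservation, since gauge transformations are Hilbert--Schmidt unitaries that leave $\A_Y^+$ invariant.

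For even $O$, telescoping the product gives
\begin{equation}\label{E}
\|O-\mathbb E_YO\|\le\tfrac12\sum_{y\notin Y}\delta_y(O).
\end{equation}
Every $A\in\A_X$ commutes with $\mathbb E_{\Lambda\setminus X}O$, and therefore
\begin{equation}\label{comm}
\|[A,O]\|\le\|A\|\sum_{y\in X}\delta_y(O).
\end{equation}

\begin{lemma}\label{lem:gronwall}
Let $O(s)$ be even and solve $\partial_sO=\ad_{A(s)}O$, where $A(s)$ is continuous and has an interaction $\Phi(s)$. Suppose that, for all $s$ and $z$,
\begin{equation}\label{schur}
\sum_{X\ni z}\|\Phi(s,X)\|\sum_{y\in X}u(y)\le\kappa\,u(z).
\end{equation}
Then $\|O(s)\|_u\le\E^{4\nu\kappa|s|}\|O(0)\|_u$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma_y$ we have $\partial_s[O,\gamma]=\ad_A[O,\gamma]-[O,\ad_A\gamma]$. The first term generates an isometric flow. So $\|[O(s),\gamma]\|$ exceeds its initial value by at most the integral of $\|[O,\ad_A\gamma]\|$ between $0$ and $s$. Only sets $X\ni y$ contribute to $\ad_A\gamma$, and \eqref{comm} gives
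\[
\|[O,\ad_A\gamma]\|\le2\sum_{X\ni y}\|\Phi(s,X)\|\sum_{z\in X}\delta_z(O).
\]
Multiply by $u(y)$ and sum over $\gamma$ and $y$. By \eqref{schur}, the result is at most $4\nu\kappa\|O\|_u$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:LR}
Let $O$ be even, and let $O(s)$ solve $\partial_sO(s)=\ad_{A(s)}O(s)$ with $O(0)=O$ and continuous $A$.
\begin{itemize}
\item[\rm(a)] If $A$ is localized, then for $s$ in a bounded interval
\[
\|[A(s),O]\|\le C\|O\|_w\quad\text{and}\quad\|O(s)\|_w\le C\|O\|_w.
\]
\item[\rm(b)] If each $A(s)$ is one of the operators $H(t)$ with $|t|\le T$, and if $O\in\A_X^+$, then for all $\theta\ge1+|s|$ and $y\in\Lambda$
\[
\delta_y(O(s))\le C\|O\|\sum_{x\in X}\E^{-a|x-y|/\theta},
\]
with $C$ independent of $s$ and $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first bound follows from \eqref{comm} and \eqref{w}. Since $w\le1$, \eqref{w} also implies \eqref{schur} for $u=w$, which gives the second.

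(b) Take $u(z):=\E^{-a|z-y|}$. Then $u(z')\le u(z)\E^{a|z-z'|}$, so the left side of \eqref{schur} is at most
\[
\|\Phi_H(t)\|_{a,0}\sum_{z'}u(z')\frac{\E^{-a|z-z'|}}{(1+|z-z'|)^{d+1}}\le Cu(z).
\]
By Lemma~\ref{lem:gronwall} there is a constant $v$ such that
\[
\delta_y(O(s))\le\|O(s)\|_u\le4\nu\|O\|\sum_{x\in X}\E^{v|s|-a|x-y|}.
\]
We also have $\delta_y(O(s))\le4\nu\|O\|$. The claim follows with $C=4\nu\E^v$ from the inequality $\min(1,\sum_xc_x)\le\sum_xc_x^{1/\theta}$, valid for $c_x\ge0$ and $\theta\ge1$.
\end{proof}

\section{Two estimates on local Hamiltonians}

\begin{lemma}\label{lem:local}
Let $A$ and $A'$ be localized, with interactions $\Phi$ and $\Phi'$, and let $|t|\le T$. Then $\ad_AA'$ and $\tau_sA$ have interactions $\Psi$ and $\Psi_s$ such that, for all $k$,
\[
N_k(\Psi)\le C_kN_{k+d}(\Phi)N_{k+d}(\Phi'),\qquad N_k(\Psi_s)\le C_k(1+|s|)^{k+2d+3}N_{k+d}(\Phi).
\]
Here $\Psi$ is bilinear in $(\Phi,\Phi')$, and $\Psi_s$ is linear in $\Phi$ and continuous in $s$.
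\end{lemma}

\begin{proof}
For each pair $X,X'$ with $X\cap X'\ne\emptyset$, assign $\ad_{\Phi(X)}\Phi'(X')$ to the set $X\cup X'$. The triangle inequality gives $\rho(X\cup X')\le\rho(X)\rho(X')$. The pairs with $x\in X$ thus contribute at most
\[
2\sum_{X\ni x}\rho(X)^k\|\Phi(X)\|\,|X|\,N_k(\Phi')\le2^{d+1}N_{k+d}(\Phi)N_k(\Phi')
\]
to the sum defining $N_k(\Psi)$ at $x$. The pairs with $x\in X'$ are treated in the same way.

For the second claim, let $X_r$ be the set of sites within distance $r$ of $X$. Write $\tau_s\Phi(X)$ as the finite sum $\sum_{r\ge0}\Delta_r(X)$, where
\[
\Delta_0(X):=\mathbb E_X\tau_s\Phi(X),\qquad\Delta_r(X):=\mathbb E_{X_r}(1-\mathbb E_{X_{r-1}})\tau_s\Phi(X),
\]
and assign $\Delta_r(X)$ to the set $X_r$. Put $\theta:=1+|s|$ and $q:=k+2d+3$. By \eqref{E}, Lemma~\ref{lem:LR}(b) and $\E^{-a|z|/\theta}\le C_k\theta^q(1+|z|)^{-q}$,
\[
\|\Delta_r(X)\|\le C|X|\,\|\Phi(X)\|\sum_{|z|\ge r}\E^{-a|z|/\theta}\le C_k\theta^q\,|X|\,\|\Phi(X)\|\,(1+r)^{-k-d-2}.
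\]
We have $\rho(X_r)\le(1+4r)\rho(X)$. If $x\in X_r$, then $X$ contains one of the at most $(2r+1)^d$ sites within distance $r$ of $x$. Hence
\[
N_k(\Psi_s)\le C_k\theta^qN_{k+d}(\Phi)\sum_{r\ge0}\frac{(2r+1)^d(1+4r)^k}{(1+r)^{k+d+2}},
\]
and the series converges.
\end{proof}

\section{Comparison of the norms}

\begin{lemma}\label{lem:norms}
\begin{itemize}
\item[\rm(a)] $N_k(\Phi)\le C_k\|\Phi\|_{a,0,L_H}$ for all $k$.
\item[\rm(b)] Every localized Hamiltonian belongs to $\mathcal L_{\mathcal S,\infty,L_H}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $X\ni x$, choose $y\in X$ maximizing $d_{L_H}(x,y)$. Then $\rho(X)\le1+2d_{L_H}(x,y)$. Grouping the sets according to $y$ gives
\[
\sum_{X\ni x}\rho(X)^k\|\Phi(X)\|\le\|\Phi\|_{a,0,L_H}\sum_y\big(1+2d_{L_H}(x,y)\big)^kF_a\big(d_{L_H}(x,y)\big).
\]
The last sum is bounded uniformly, since $d_{L_H}(x,y)\ge|x-y|$.

(b) Fix $p$. If $r=d_{L_H}(x,y)$, then every $X\ni x,y$ has $\rho(X)\ge1+r$. Therefore
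\[
(1+r)^{d+1}\sum_{X\ni x,y}|X|^p\|\Phi(X)\|\le f(r):=2^{dp}\inf_{k\in\N_0}\frac{N_{k+dp+d+1}(\Phi)}{(1+r)^k}.
\]
It suffices to find $\zeta\in\mathcal S$ with $f\le C\zeta$. The function $f$ is bounded and decays faster than any power. So we can choose $r_1\ge1$ and $r_{k+1}\ge2r_k$ such that $f(r)\le(1+r)^{-k}$ for $r\ge r_k$. Set
\[
\zeta(r):=\prod_{k\ge1}(1+r/r_k)^{-1}.
\]
This function is positive, bounded and non-increasing, and it decays faster than any power. Each factor satisfies the product inequality in the definition of $\mathcal S$, so $\zeta\in\mathcal S$. For $r_k\le r<r_{k+1}$,
\[
\frac1{\zeta(r)}\le(1+r)^k\exp\Big(\sum_{j>k}\frac{r_{k+1}}{r_j}\Big)\le\E^2(1+r)^k.
\]
Thus $f\le\E^2\zeta$ on $[r_1,\infty)$, and $f/\zeta$ is bounded on $[0,r_1]$.
\end{proof}

\end{document}
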